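\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}

\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Peb}{\mathrm{Peb}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\load}{\operatorname{load}}

\title{Minimally Unsatisfiable $k$-DNF Sets and a Square-Root\\
Space Hierarchy for $k$-DNF Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many variables can occur in a minimally unsatisfiable set of $m$
formulas in $k$-DNF? For fixed $k$, Ben-Sasson and Nordstr\"om proved the
upper bound $O(m^{k+1})$. Nordstr\"om and Razborov proved the lower bound
$\Omega(m^k)$ and conjectured that it is tight. The question governs the
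known space separation between the proof systems $\Res(k)$ and $\Res(k+1)$,
whose exponent $1/(k+1)$ tends to zero as $k$ grows.

We prove the conjecture, and we remove the dependence of that exponent on $k$.
We show that
(i) a minimally unsatisfiable set of $m$ $k$-DNFs has at most
$2k^{k-1}m^k$ variables;
(ii) a $\Res(k)$ refutation in space $m$ of a formula substituted with
parities of more than $k$ variables yields a resolution refutation of the
original formula in variable space $O(m^k)$; and
(iii) for every fixed $k$, there are formulas of size $n$ that $\Res(k+1)$
refutes in linear length and constant space, but that require space
$\Omega(\sqrt{n/\log n})$ in $\Res(k)$.

One step in (i) and (ii) resembles the expansion of DNFs into clauses, which Cai and Li
used to bound the length of resolution refutations.
\end{abstract}

\paragraph*{Declaration of AI use}
This paper was written by an AI system, and its proofs have not been machine
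checked. Earlier work on proof space is described from memory, so recent
papers may have been missed. Those results serve only for context and
comparison. The only external theorem used in the proofs of
Theorems~\ref{thm:mu}--\ref{thm:hier} is Hall's marriage theorem.

\tableofcontents

\section{Introduction}

The proof system $\Res(k)$, introduced by Kraj\'\i\v{c}ek~\cite{Kra01},
extends resolution by allowing each line to be a disjunction of conjunctions
of at most $k$ literals. The \emph{space} of a refutation is the largest
number of lines that have to be kept in memory at once~\cite{ET01,ABRW02}.

Space lower bounds for resolution rely on Tarsi's lemma: a minimally
unsatisfiable set of $m$ clauses has fewer than $m$ variables~\cite{AL86}.
Informally, a small memory can say something useful about only a few
variables. For $k$-DNFs the corresponding bound has been known only up to a
factor of $m$. The known bound also costs a $(k+1)$st root when it is used to
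prove that $\Res(k+1)$ needs less space than $\Res(k)$.

We determine the right analogue of Tarsi's lemma for every fixed $k$. We then
give a separation whose exponent is the same for all $k$.

\subsection{Related Work}

Esteban, Galesi and Messner~\cite{EGM04} began the study of space in
$\Res(k)$ and separated the levels of the hierarchy for tree-like refutations.

Ben-Sasson and Nordstr\"om~\cite{BN09,BN11} treated general refutations. They
call a set of DNFs \emph{minimally unsatisfiable} if it is unsatisfiable but
becomes satisfiable whenever one term of one formula is replaced by a proper
subterm. They proved that such a set of $m$ $k$-DNFs has at most $(km)^{k+1}$
variables. From this they derived a substitution theorem, which projects a
$\Res(k)$ refutation in space $m$ to a resolution refutation in variable space
$O(m^{k+1})$. Applied to pebbling formulas, it gives formulas of size $n$ that
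need space $O(1)$ in $\Res(k+1)$ and space
$\Omega\bigl((n/\log n)^{1/(k+1)}\bigr)$ in $\Res(k)$.

Nordstr\"om and Razborov~\cite{NR11} constructed minimally unsatisfiable sets
with $\Omega(m^k)$ variables for every fixed $k$, and conjectured that $k$ is
the correct exponent. They also showed that the projection method cannot lose
less than a $k$th root, so that substantially stronger separations need a
different argument. Whether such a loss is necessary was left open. See also
the survey~\cite{Nor13}.

Cai and Li~\cite{CL26} studied a different question, the length of resolution
refutations for formulas of small incidence treewidth. They build $\Res(k)$
refutations and expand each line into clauses. They do not consider space.

\subsection{Main Results}

Our first theorem proves the conjecture of Nordstr\"om and Razborov.

\begin{restatable}{theorem}{ThmMU}\label{thm:mu}
A minimally unsatisfiable set of $m$ $k$-DNFs contains at most $2k^{k-1}m^k$
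variables.
\end{restatable}

The same argument improves the substitution theorem for parities. We write
$F[\oplus_d]$ for the CNF formula obtained from $F$ by replacing each variable
with the parity of $d$ new variables.

\begin{restatable}{theorem}{ThmSub}\label{thm:sub}
Let $1\le k<d$, and let $F$ be an unsatisfiable CNF formula whose clauses have
width at most $w$. If $F[\oplus_d]$ has a $\Res(k)$ refutation in space $m$,
then $F$ has a resolution refutation with no more clause downloads and with
variable space at most
\[
4m(2dk^2m+1)^{k-1}+w.
\]
\end{restatable}

Our third theorem goes beyond what projections can give.

\begin{restatable}{theorem}{ThmHier}\label{thm:hier}
Fix $k\ge1$. For infinitely many $n$ there is an explicit unsatisfiable CNF
formula of size $n$ and clause width at most $3(k+1)$ with the following
properties:
\begin{enumerate}
\item[(1)] it has a $\Res(k+1)$ refutation of length $O(n)$ and space $O(1)$;
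\item[(2)] every $\Res(k)$ refutation of it has space $\Omega(\sqrt{n/\log n})$;
\item[(3)] it has a resolution refutation in space $O(\sqrt{n\log n})$.
\end{enumerate}
\end{restatable}

Theorems~\ref{thm:sub} and~\ref{thm:hier}(2) remain true for semantic
refutations, which may infer in one step any $k$-DNF implied by the memory.

\subsection{Comparison with previous results}

Theorem~\ref{thm:mu} and the examples of~\cite{NR11} show that, for fixed $k$,
the largest possible number of variables grows as $m^k$.
Theorem~\ref{thm:sub} replaces the exponent $k+1$ of~\cite{BN09,BN11} by $k$.

Theorem~\ref{thm:hier} raises the exponent of the space separation from
$1/(k+1)$ to $1/2$. This improves the previous bound for every $k\ge2$, and it
passes the $k$th-root barrier of~\cite{NR11} for every $k\ge3$. By (3), the
lower bound is optimal for our formulas up to a factor $O(\log n)$. Thus there
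are substituted pebbling formulas on which $\Res(k)$ saves at most a
logarithmic factor over resolution.

For $k=1$ the stronger separation $\Omega(n/\log n)$ is known~\cite{BN11}. We
do not obtain that bound for $k\ge2$.

\section{Main Ideas and Proof Overview}

This section is informal. Exact definitions are in
Section~\ref{sec:prelim}.

\subsection{A related expansion}

Cai and Li~\cite{CL26} turn a DNF into clauses by selecting one literal from
each term. Every selection multiplies the number of clauses. Their refined
bound rests on the observation that a part of a line that is already a
disjunction of literals contributes a factor of one, however long it is. They
arrange their lines so that as much as possible has this form.

Our proofs of Theorems~\ref{thm:mu} and~\ref{thm:sub} have a similar feature. In our setting a line can have many terms of at
most $k$ literals each, so we select literals in the other direction, one
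position of the terms at a time. Each position costs a factor $O(m)$. At the
last position, what remains is a disjunction of literals. We leave it
unexpanded, and this saves the factor $m$ that separates the known bounds.

\subsection{Stems and cores}

In a minimally unsatisfiable set, the terms of a formula that extend a given
subterm can be hit by $O(m)$ literals. Branching on such hitting sets, as
in~\cite{BN09}, writes each formula as
\[
\bigvee_{p}\,(p\wedge C_p),
\]
where $p$ ranges over $O(m^{k-1})$ terms, called \emph{stems}, and each $C_p$
is a clause. There are $O(m^k)$ stems in all, and they contain $O(m^k)$
variables.

The other variables occur only in the clauses $C_p$. If they outnumber these
clauses, Hall's theorem gives an assignment to some of them that satisfies
every clause it touches. This is the autarky argument behind Tarsi's
lemma~\cite{AL86,Kul00}. Such an assignment contradicts minimality.

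\subsection{Nested intervals}

A memory of $m$ formulas really can depend on $m^k$ variables. For
Theorem~\ref{thm:hier} we therefore count formulas directly.

As in classical pebbling lower bounds~\cite{PTC77,LT82}, we construct nested
time intervals. We also maintain a partial assignment that satisfies the
memory at the start of the current interval and falsifies it at the end. Each
round reserves a new set $S$ of vertices of the pebbling graph. We shrink the
interval until, at every time inside it, the memory can be neither satisfied
nor cheaply falsified without assigning a vertex of $S$.

At a time inside all the intervals, each reserved set is then needed by some
formula. A $k$-DNF could in principle be needed for many sets. We show that a
suitably weighted count of these sets is bounded by a constant. The proof
combines the matching-versus-cover argument of Segerlind, Buss and
Impagliazzo~\cite{SBI04} with another literal-by-literal branching. Hence the
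number of rounds is $O(m)$.

\subsection{The graph}

Each round fixes $O(m)$ vertices to true, and later rounds have to be routed
around them. We use $N$ butterfly networks of width $N$, joined by a binary
tree of bypasses. If $m$ is a small fraction of $N$, the fixed vertices spoil
only a quarter of the butterflies, and we can skip those. This resembles the
depth-robust graphs of Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS75}. We get
$\Omega(N)$ rounds in a graph with $O(N^2\log N)$ vertices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Resolution-based proof systems}

A \emph{term} is a set of literals with no complementary pair, read as a
conjunction. The empty term is true. A \emph{$k$-DNF} is a set of terms with at
most $k$ literals each, read as a disjunction. Clauses are $1$-DNFs, and $\bot$
denotes the empty DNF.

A partial assignment \emph{satisfies} a term if it makes all its literals true,
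and \emph{falsifies} it if it makes some literal false. It satisfies a DNF if
it satisfies some term, and falsifies a DNF if it falsifies every term. It
satisfies a set of DNFs if it satisfies each member.

The system $\Res(k)$ has the axioms $x\vee\neg x$ and the following rules, in
which all lines are $k$-DNFs:
\[
\frac{A}{A\vee B}\qquad
\frac{A\vee(T\wedge T')}{A\vee T}\qquad
\frac{A\vee T\quad B\vee T'}{A\vee B\vee(T\wedge T')}\qquad
\frac{A\vee T\quad B\vee\neg T}{A\vee B}.
\]
Here $\neg T$ is the clause consisting of the negated literals of the term $T$.
The last rule is the \emph{cut} rule. We identify resolution with $\Res(1)$.

A \emph{refutation} of a CNF formula $F$ is a sequence $\DD_0,\dots,\DD_L$ of
sets of $k$-DNFs, called \emph{configurations}, with $\DD_0=\emptyset$ and
$\bot\in\DD_L$. Each step downloads a clause of $F$, adds an axiom, adds a line
inferred from the current configuration, or erases a line. The \emph{length} is
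the number of lines added. The \emph{space} is $\max_t|\DD_t|$. The
\emph{variable space} is the largest number of distinct variables in one
configuration. Our lower bounds use only the following property of the steps.
\begin{itemize}
\item[(S)] $\DD_{t+1}$ is implied by $\DD_t$ together with the clause
downloaded at that step, if there is one.
\end{itemize}

The next lemma is the usual completeness of $\Res(k)$. Its proof is in
Appendix~\ref{app:aux}.

\begin{restatable}{lemma}{LemComplete}\label{lem:complete}
Suppose that a set of clauses implies a $k$-DNF $D$ with no empty term, and
that together they contain $r$ variables. Then $D$ has a $\Res(k)$ derivation
from these clauses that uses no other variables and has length $O(k2^r)$ and
space $r+O(1)$.
\end{restatable}

\subsection{Parity substitution and pebbling formulas}

Let $F$ have variables $z_v$. For each $v$, introduce a \emph{block} of $d$ new
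variables. An assignment $x$ to the new variables \emph{encodes} the assignment
$z$ in which $z_v$ is the parity of the block of $v$. For each clause $C$ of
$F$, and each assignment to the blocks of $C$ that encodes a falsifying
assignment of $C$, the formula $F[\oplus_d]$ contains the clause that excludes
exactly this assignment. A term \emph{touches} a block if it contains a
variable of that block. For $k<d$ we use the following fact.
\begin{itemize}
\item[(P)] A uniformly random assignment to a block with prescribed parity is
uniformly distributed on any $k$ variables of the block.
\end{itemize}

Let $G$ be an acyclic digraph with a distinguished \emph{root}, in which every
vertex has zero or two out-neighbours. The \emph{pebbling formula} $\Peb_G$
consists of the clause $\neg z_{\mathrm{root}}$ and, for each vertex $v$, the
clause
\[
z_v\vee\bigvee_{v\to u}\neg z_u .
\]
It is unsatisfiable. Our arcs point from a vertex to its premises, which is the
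reverse of the usual convention. We identify a vertex with its block.

A \emph{restriction} assigns all variables of some blocks and no other
variables. An assigned vertex is \emph{true} if its block has odd parity, and
\emph{false} otherwise. An extension of a restriction is \emph{positive} if it
is a restriction in which all newly assigned vertices are true. It
\emph{avoids} a set $S$ if it assigns no vertex of $S$. A \emph{random positive
completion} gives every unassigned block an independent, uniformly random
assignment of odd parity.

\section{Preparations for the proofs}

\subsection{Two combinatorial lemmas}

The first lemma is a form of Hall's theorem. The second is a weak form of the
skew version of Bollob\'as's inequality~\cite{Fra82}. Both are proved in
Appendix~\ref{app:aux}.

\begin{restatable}{lemma}{LemHall}\label{lem:hall}
In a finite bipartite graph with sides $Y$ and $\mathcal S$, there is a set
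$Y'\subseteq Y$ such that $|Y\setminus Y'|\le|\mathcal S|$ and the neighbours
of $Y'$ can be matched to distinct vertices of $Y'$.
\end{restatable}

\begin{restatable}{lemma}{LemPairs}\label{lem:pairs}
Let $(P_1,Q_1),\dots,(P_r,Q_r)$ be pairs of sets with $|P_i|\le a$,
$|Q_i|\le b$ and $P_i\cap Q_i=\emptyset$. If $P_j\cap Q_i\ne\emptyset$ whenever
$i<j$, then $r\le(b+1)^a$.
\end{restatable}

\subsection{Small falsifying restrictions}

From now on, put $c:=k^22^k$. The following lemma adapts an argument
of~\cite{SBI04}.

\begin{lemma}\label{lem:small}
Let $k<d$, let $D$ be a $k$-DNF, and let $\sigma$ be a restriction. Suppose
that a random positive completion of $\sigma$ falsifies $D$ with probability at
least $e^{-\lambda}$. Then some positive extension of $\sigma$ falsifies $D$
and assigns at most $c\lambda$ new blocks, all of them touched by terms of $D$.
\end{lemma}

\begin{proof}
We extend $\sigma$ in $k$ steps, keeping the probability at least
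$e^{-\lambda}$. Call a term \emph{live} if the current restriction does not
falsify it. Since the probability is positive, no live term is satisfied. Hence
each live term touches an unassigned block.

In one step, choose a maximal family of live terms whose sets of unassigned
blocks are pairwise disjoint, and let $\nu$ be its size. A random positive
completion satisfies these terms independently. By (P), it satisfies each with
probability at least $2^{-k}$. Thus $e^{-\lambda}\le(1-2^{-k})^\nu$, and so
$\nu\le2^k\lambda$.

The chosen terms touch at most $k2^k\lambda$ unassigned blocks. By averaging,
we can assign these blocks with odd parity so that the probability of
falsifying $D$ does not decrease. By maximality of the family, every term that
is still live now touches fewer unassigned blocks than before.

After $k$ steps a live term would touch no unassigned block, which is
impossible. So $D$ is falsified, and at most $k^22^k\lambda$ blocks have been
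assigned.
\end{proof}

\section{Upper bounds on the number of variables}

\subsection{Local expansions}

In this subsection the variables are partitioned into blocks of any size. A set
$\DD$ of DNFs is \emph{$h$-covered} if, for every $D\in\DD$ and every term $p$,
there is a set $H(D,p)$ of at most $h$ literals that is disjoint from $p$ and
meets every term of $D$ that properly contains $p$.

\begin{lemma}\label{lem:core}
Let $\DD$ be an $h$-covered set of at most $m$ $k$-DNFs. There are a set $K$ of
at most $2m(h+1)^{k-1}$ blocks and a partial assignment $\beta$ with the
following properties.
\begin{enumerate}
\item[(a)] $\beta$ assigns no variable in the blocks of $K$, and at most one
variable in each other block.
\item[(b)] If a term $T$ of some $D\in\DD$ touches a block outside $K$, then
$T=p\cup\{\ell\}$, where $p$ touches only blocks of $K$. Moreover, $D$ contains
a term $p\cup\{\ell'\}$ such that $\beta$ makes $\ell'$ true.
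\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{stems} of $D\in\DD$ inductively. The empty term is a stem. If
$p$ is a stem, $\ell\in H(D,p)$, and $p\cup\{\ell\}$ is properly contained in a
term of $D$, then $p\cup\{\ell\}$ is a stem. A stem has at most $k-1$ literals,
and $D$ has at most $h^j$ stems with $j$ literals. So the set $\mathcal S$ of
pairs $(D,p)$, where $p$ is a stem of $D$, satisfies
\[
|\mathcal S|\le m\sum_{j=0}^{k-1}h^j\le m(h+1)^{k-1}.
\]

Every nonempty term $T\in D$ consists of a stem of $D$ and one more literal.
Indeed, let $p$ be a largest stem properly contained in $T$, and take
$\ell\in T\cap H(D,p)$. If $p\cup\{\ell\}\ne T$, then $p\cup\{\ell\}$ is a
larger such stem, a contradiction.

Let $U$ be the set of blocks touched by stems. Each nonempty stem adds one
literal to another stem, so $|U|\le|\mathcal S|$. Let $Y$ be the set of all
other blocks. Join $(D,p)\in\mathcal S$ to $y\in Y$ if $D$ contains a term
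$p\cup\{\ell\}$ with $\ell$ in the block $y$. Take $Y'$ and a matching from
Lemma~\ref{lem:hall}, and put $K:=U\cup(Y\setminus Y')$. Then
$|K|\le2|\mathcal S|$.

For each neighbour $(D,p)$ of $Y'$, choose a literal $\ell'$ in its matched
block such that $p\cup\{\ell'\}\in D$, and let $\beta$ make $\ell'$ true. The
matched blocks are distinct, so $\beta$ is well defined and (a) holds.

For (b), write $T=p\cup\{\ell\}$ with $p$ a stem. As $p$ touches only blocks of
$U$, the literal $\ell$ lies in a block of $Y'$. Hence $(D,p)$ is a neighbour
of $Y'$, and the literal chosen for it is as required.
\end{proof}

\subsection{From local expansions to the upper bounds}

\ThmMU*

\begin{proof}
Let $\DD$ be such a set, and regard each variable as a block. We first show
that $\DD$ is $k(m-1)$-covered.

Let $D\in\DD$ and let $p$ be a term. If no term of $D$ properly contains $p$,
take $H(D,p):=\emptyset$. Otherwise replace one such term by $p$. By
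minimality, some assignment $\alpha$ satisfies the resulting set. It does not
satisfy $D$, so it satisfies $p$. From each of the other $m-1$ formulas choose
a term that is true under $\alpha$. Let $R$ be the union of these terms, and
put $H(D,p):=\{\neg\ell:\ell\in R\}$. This set has at most $k(m-1)$ elements.
It is disjoint from $p$, because $\alpha$ makes its literals false. If a term
$T\in D$ did not meet it, then $T\cup R$ would be consistent, and $\DD$ would
be satisfiable.

Lemma~\ref{lem:core} now gives $K$ and $\beta$ with $|K|\le2m(km)^{k-1}$.
Suppose that a variable outside $K$ occurs in a term $T=p\cup\{\ell\}$, written
as in (b). Replace $T$ by $p$, and let $\alpha$ satisfy the resulting set. Then
each formula of $\DD$ has a term all of whose literals on variables of $K$ are
true under $\alpha$.

Overwrite $\alpha$ by $\beta$. By (a), these literals stay true. If such a term
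has all its variables in $K$, it is satisfied. If not, (b) provides a satisfied
term of the same formula. So $\DD$ is satisfiable, a contradiction. Hence all
variables of $\DD$ lie in $K$.
\end{proof}

For Theorem~\ref{thm:sub} we use the projection of Ben-Sasson and
Nordstr\"om~\cite{BN11}. For a set $\DD$ of DNFs over the variables of
$F[\oplus_d]$, let $f_\DD(z)=1$ if and only if some assignment encoding $z$
satisfies $\DD$.

\begin{lemma}\label{lem:proj}
Let $k<d$, and let $\DD$ be a set of at most $m$ $k$-DNFs. Then $f_\DD$ depends
on at most $2m(2dk^2m+1)^{k-1}$ variables.
\end{lemma}

\begin{proof}
Call a pair $(D,p)$ \emph{wide} if $D\in\DD$ has more than $km$ terms
$T\supsetneq p$ whose remainders $T\setminus p$ touch pairwise disjoint sets of
blocks. Given a wide pair, replace all terms of $D$ that contain $p$ by the
single term $p$. We claim that $f_\DD$ does not change.

The new formula is weaker, so $f_\DD$ cannot decrease. Conversely, let $x$
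encode $z$ and satisfy the new set. We may assume that $x$ satisfies $p$, since
otherwise it satisfies the old set. Choose a true term from each other formula.
Together with $p$, these terms touch at most $km$ blocks. One of the remainders
touches none of those blocks. By (P), we can change $x$ on the blocks of this
remainder so as to satisfy it and keep all parities. The result encodes $z$ and
satisfies the old set. This proves the claim.

Each replacement reduces the number of literal occurrences, so we may assume
that no pair is wide. For any $(D,p)$, a maximal family of remainders on
disjoint sets of blocks then touches at most $k^2m$ blocks, and every remainder
touches one of them. Let $H(D,p)$ consist of the literals in these blocks that
are not in $p$. This shows that $\DD$ is $2dk^2m$-covered.

Take $K$ and $\beta$ from Lemma~\ref{lem:core}. Suppose that $x$ encodes $z$
and satisfies $\DD$, and that $z'$ agrees with $z$ on $K$. By (a) and $d\ge2$,
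we can change $x$ outside $K$ so that it extends $\beta$ and encodes $z'$. By
(b), it still satisfies $\DD$. So $f_\DD$ depends only on the variables indexed
by $K$.
\end{proof}

\ThmSub*

\begin{proof}
Let $\DD_0,\dots,\DD_L$ be the refutation, and put $f_t:=f_{\DD_t}$. Then
$f_0=1$ and $f_L=0$. If the step after time $t$ downloads a clause that comes
from $C\in F$, then $f_t\wedge C$ implies $f_{t+1}$ by (S). For any other step,
$f_t$ implies $f_{t+1}$.

We keep in memory a CNF formula for $f_t$ over the variables on which $f_t$
depends. To simulate a step, we download $C$ if there is one, derive the
clauses for $f_{t+1}$ by Lemma~\ref{lem:complete}, and erase the rest. Only the
variables of $f_t$, $f_{t+1}$ and $C$ occur during this step. The bound follows
from Lemma~\ref{lem:proj}, and the last memory is $\{\bot\}$.
\end{proof}

\section{Space lower bounds}

\subsection{The graph}\label{sec:graph}

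Let $N=2^s$ with $s\ge1$. Take a complete binary tree with leaves $1,\dots,N$
from left to right. Leaves have height $0$. We speak of \emph{nodes} of this
tree and of \emph{vertices} of the graph $G_N$, which has three parts.

\emph{Butterflies.} For each leaf $g$ there is a butterfly $B_g$ with vertices
$(g,j,y)$, where $0\le j\le s$ and $y\in\{0,1\}^s$. For $1\le j\le s$, the
vertex $(g,j-1,y)$ has arcs to $(g,j,y)$ and $(g,j,y')$, where $y'$ is $y$ with
bit $j$ flipped. We write $\In_g(y):=(g,0,y)$ and $\Out_g(y):=(g,s,y)$.

\emph{Hubs.} For each node $u$ of height $j\ge1$ there are three vertex sets
$\In_u$, $\Mid_u$ and $\Out_u$, called \emph{hubs}. Each is indexed by
$\{0,1\}^{s+j}$. Let $u_0$ and $u_1$ be the left and right children of $u$. For
each index $y$, let $y^-$ be $y$ without its last bit, and add the arcs
\[
\begin{aligned}
\In_u(y)&\to\In_{u_0}(y^-), & \In_u(y)&\to\In_{u_1}(y^-), &
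\Out_{u_0}(y^-)&\to\Mid_u(y),\\
\Mid_u(y)&\to\In_{u_1}(y^-), & \Mid_u(y)&\to\Out_u(y), &
\Out_{u_1}(y^-)&\to\Out_u(y).
\end{aligned}
\]

\emph{Root.} Add a complete binary tree, directed away from its root, whose
leaves are the $N^2$ vertices of the hub $\In_u$ of the top node $u$. Its root
is the root of $G_N$.

Every vertex has zero or two out-neighbours. The graph is acyclic: order it
recursively as $\In_u$, the left subtree, $\Mid_u$, the right subtree,
$\Out_u$. The hubs of each height contain $3N^2$ vertices, so $G_N$ has
$\Theta(N^2\log N)$ vertices. A directed path meets each hub at most once and
each butterfly at most $s+1$ times, so its length is $O(N\log N)$.

Let $Z$ be a set of vertices. The \emph{density} of a leaf $g$ is
$|Z\cap B_g|/N$. The density of a node $u$ of height $j\ge1$ is
$|Z\cap(\In_u\cup\Mid_u\cup\Out_u)|/(N2^j)$. Let $\load_Z(g)$ be the sum of the
densities of $g$ and its ancestors. A node of height $j$ lies above $2^j$
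leaves, so
\begin{equation}\label{eq:load}
\sum_{g=1}^N\load_Z(g)\le|Z|/N .
\end{equation}
Adding a vertex to $Z$ raises each load by at most $1/N$, and lowers none.

A vertex $o\in\In_g$ is \emph{open} for $Z$ if a uniformly random path from $o$
through $B_g$ to $\Out_g$ avoids $Z$ with probability at least $1/2$. In
particular, an open vertex is not in $Z$.

\begin{lemma}\label{lem:route}
Let $g<g'$ be leaves with $\load_Z(g)\le1/8$ and $\load_Z(g')\le1/10$, and let
$o\in\In_g$ be open. Then some directed path avoiding $Z$ leads from $o$ to an
open vertex of $\In_{g'}$.
\end{lemma}

\begin{proof}
Let $u$ be the lowest common ancestor of $g$ and $g'$. Follow a random path
from $o$ through $B_g$. Its endpoint is uniform in $\Out_g$. Then climb through
the $\Mid$ and $\Out$ hubs of the ancestors of $g$ until reaching $\Mid_u$,
choosing each appended bit at random. Finally, descend through the $\In$ hubs
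to a vertex $o'\in\In_{g'}$. Each move after $B_g$ appends a random bit, keeps
the index, or deletes its last bit. So the position is uniform in every hub
visited, and $o'$ is uniform in $\In_{g'}$.

The path meets $Z$ inside $B_g$ with probability at most $1/2$. It meets $Z$ in
a hub with probability at most $\load_Z(g)+\load_Z(g')$. A random path through
$B_{g'}$ from a uniform start is uniform in each layer, so it meets $Z$ with
probability at most $\load_Z(g')$. By Markov's inequality, $o'$ fails to be
open with probability at most $2\load_Z(g')$. The sum of these bounds is at
most $\frac12+\frac18+\frac1{10}+\frac2{10}<1$.
\end{proof}

\subsection{Nested intervals}\label{sec:rounds}

Fix $1\le k<d$ and a $\Res(k)$ refutation $\DD_0,\dots,\DD_L$ of
$\Peb_{G_N}[\oplus_d]$ in space $m$. In this subsection and the next, assume
that
\begin{equation}\label{eq:assume}
2cm\le N/40 .
\end{equation}

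We proceed in rounds $i=1,2,\dots$. Round $i$ starts with a restriction
$\tau_i$, times $a_i<b_i$, a leaf $g_i$ and a vertex $o_i\in\In_{g_i}$. They
satisfy three conditions.
\begin{itemize}
\item[(I1)] $\tau_i$ satisfies $\DD_{a_i}$ and falsifies a member of
$\DD_{b_i}$.
\item[(I2)] The false vertices of $\tau_i$ form a directed path that starts at
the root and whose last vertex has an arc to $o_i$.
\item[(I3)] For the set $Z$ of true vertices of $\tau_i$, we have
$\load_Z(g_i)\le1/10$, and $o_i$ is open.
\end{itemize}

For the first round, put $a_1:=0$, $b_1:=L$ and $g_1:=1$. Choose a path from
the root to a vertex $o_1\in\In_1$. Let $\tau_1$ make the vertices of this path
other than $o_1$ false, and assign nothing else. The conditions hold because
$\DD_0$ is empty, $\bot\in\DD_L$, and no vertex is true.

In round $i$, let $S_i$ be the set of vertices of $B_{g_i}$ that $\tau_i$
leaves unassigned. By (I2), (I3) and acyclicity, $o_i\in S_i$. The round has
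three steps.

\medskip\noindent\emph{Step 1: the new start.}
Let $a_{i+1}$ be the last time $t\in[a_i,b_i]$ such that some positive
extension of $\tau_i$ that avoids $S_i$ satisfies $\DD_t$. By (I1), the time
$a_i$ qualifies and the time $b_i$ does not. Let $\sigma_i$ be such an
extension for $t=a_{i+1}$. By keeping only the blocks of one satisfied term of
each formula, we may assume that $\sigma_i$ assigns at most $km$ new blocks.

\medskip\noindent\emph{Step 2: the new end.}
Let $b_{i+1}$ be the first time $t\in(a_{i+1},b_i]$ such that some positive
extension of $\sigma_i$ that avoids $S_i$ and assigns at most $cm$ new blocks
falsifies a member of $\DD_t$. By (I1), the time $b_i$ qualifies. Let $\rho_i$
be such an extension for $t=b_{i+1}$.

\medskip\noindent\emph{Step 3: the next butterfly.}
Let $Z_i$ be the set of true vertices of $\rho_i$. Steps 1 and 2 added at most
$(k+c)m\le2cm$ true vertices, none of them in $B_{g_i}$. So $o_i$ is open for
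$Z_i$, and \eqref{eq:assume} gives
$\load_{Z_i}(g_i)\le\frac1{10}+\frac1{40}=\frac18$.

If no leaf $g>g_i$ has $\load_{Z_i}(g)\le1/10$, stop. Otherwise let $g_{i+1}$
be the first such leaf. Lemma~\ref{lem:route} gives a path that avoids $Z_i$
and leads from $o_i$ to an open vertex $o_{i+1}\in\In_{g_{i+1}}$. By (I2) and
acyclicity, this path has no false vertex, so it is unassigned. Extend $\rho_i$
to $\tau_{i+1}$ by making all its vertices except $o_{i+1}$ false. Then
(I1)--(I3) hold for round $i+1$.

\medskip
Let $q$ be the number of rounds, including the one in which we stop. The sets
$S_1,\dots,S_q$ lie in different butterflies, so they are pairwise disjoint.
Each restriction in the sequence
$\tau_1,\sigma_1,\rho_1,\tau_2,\sigma_2,\dots$ extends the previous one.

\begin{lemma}\label{lem:many}
We have $q\ge3N/4$.
\end{lemma}

\begin{proof}
Since $q\le N$, we have $|Z_q|\le2cmN$. By \eqref{eq:load} and
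\eqref{eq:assume}, the loads for $Z_q$ sum to at most $N/40$. So at most $N/4$
leaves have load greater than $1/10$. Every leaf other than $g_1,\dots,g_q$ had
such a load when it was skipped, and loads do not decrease.
\end{proof}

\begin{lemma}\label{lem:time}
There is a time $t$ such that the following hold for every $i\le q$.
\begin{enumerate}
\item[(A)] No positive extension of $\sigma_i$ that avoids $S_i$ satisfies
$\DD_t$.
\item[(B)] No positive extension of $\sigma_i$ that avoids $S_i$ and assigns at
most $cm$ new blocks falsifies a member of $\DD_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Steps 1 and 2, both statements hold for round $i$ whenever
$a_{i+1}<t<b_{i+1}$. The intervals are nested, so it is enough to show that
$b_{q+1}\ne a_{q+1}+1$.

The restriction $\rho_q$ falsifies no clause of $\Peb_{G_N}[\oplus_d]$. Indeed,
the root is false. By (I2), every false vertex has an out-neighbour that is
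either false or equal to $o_q$, and $\rho_q$ leaves $o_q\in S_q$ unassigned.

Hence, whichever clause is downloaded in the step after time $a_{q+1}$, some
total extension of $\rho_q$ satisfies it. This extension also satisfies
$\DD_{a_{q+1}}$, and so by (S) it satisfies $\DD_{a_{q+1}+1}$. If no clause is
downloaded, every total extension does. But $\rho_q$ falsifies a member of
$\DD_{b_{q+1}}$.
\end{proof}

\subsection{Charging rounds to formulas}

Fix a time $t$ as in Lemma~\ref{lem:time}. For $D\in\DD_t$ and $i\le q$, let
$D^{(i)}$ consist of the terms of $D$ that touch no block of $S_i$. Let
$\pi_i(D)$ be the probability that a random positive completion of $\sigma_i$
falsifies $D^{(i)}$. We regard $\pi_i(D)$ as the amount that round $i$ charges
to $D$.

\begin{lemma}\label{lem:charge}
For every $i\le q$, we have $\sum_{D\in\DD_t}\pi_i(D)\ge1$.
\end{lemma}

\begin{proof}
Take any positive completion of $\sigma_i$ and erase its values on $S_i$. By
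(A), the result fails to satisfy some $D\in\DD_t$. It assigns every variable of
$D^{(i)}$, so it falsifies $D^{(i)}$. Thus the events whose probabilities we
are summing cover the whole probability space.
\end{proof}

\begin{lemma}\label{lem:few}
Let $D\in\DD_t$ and $1\le\lambda\le m$. At most $(cd\lambda+2)^{2k}$ rounds $i$
satisfy $\pi_i(D)\ge e^{-\lambda}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of these rounds. For $i\in I$, Lemma~\ref{lem:small} gives a
positive extension $\eta_i$ of $\sigma_i$ that falsifies $D^{(i)}$. It assigns
at most $c\lambda\le cm$ new blocks. These blocks are touched by terms of
$D^{(i)}$, so $\eta_i$ avoids $S_i$. By (B), some term $T_i\in D$ is not
falsified by $\eta_i$.

We define two sets, each consisting of literals and round numbers:
\[
\begin{aligned}
P_i&:=T_i\ \cup\ \{j\ne i: T_i\text{ touches a block of }S_j\},\\
Q_i&:=\{\text{literals made false by }\eta_i\text{ but not by }\sigma_i\}
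      \ \cup\ \{i\}.
\end{aligned}
\]
The sets $S_j$ are disjoint, so $|P_i|\le2k$. Also $|Q_i|\le cd\lambda+1$, and
$P_i\cap Q_i=\emptyset$ by the choice of $T_i$.

Let $i<j$ be rounds in $I$. If $T_j$ touches a block of $S_i$, then
$i\in P_j\cap Q_i$. Otherwise $T_j\in D^{(i)}$, so $\eta_i$ makes a literal of
$T_j$ false. Since $\eta_j$ extends $\sigma_i$ and does not falsify $T_j$, this
literal is not made false by $\sigma_i$. Hence it lies in $P_j\cap Q_i$.
Lemma~\ref{lem:pairs} now gives the bound.
\end{proof}

\subsection{From charges to the space hierarchy}

Put
\[
\Gamma:=\sum_{\lambda=1}^{\infty}e^{1-\lambda}(cd\lambda+2)^{2k}.
\]
This series converges, and its sum depends only on $k$ and $d$.

\begin{theorem}\label{thm:lower}
Let $1\le k<d$. Every $\Res(k)$ refutation of $\Peb_{G_N}[\oplus_d]$ has space
at least
\[
\min\Bigl\{\frac{N}{80c},\ \frac{3N}{8\Gamma}\Bigr\}.
\]
\end{theorem}

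\begin{proof}
Let $m\ge1$ be the space. If \eqref{eq:assume} fails, then $m>N/(80c)$.
Otherwise the results of the last two subsections apply.

Fix $D\in\DD_t$. The charges $\pi_i(D)$ that are smaller than $e^{-m}$ sum to
at most $qe^{-m}$. Each other charge lies in $[e^{-\lambda},e^{1-\lambda}]$ for
some integer $\lambda$ with $1\le\lambda\le m$. By Lemma~\ref{lem:few}, these
charges sum to at most $\Gamma$. Using Lemma~\ref{lem:charge} and
$me^{-m}\le1/2$, we obtain
\[
q\le\sum_{D\in\DD_t}\sum_{i=1}^q\pi_i(D)\le m\,(qe^{-m}+\Gamma)
 \le\frac q2+m\Gamma .
\]
So $m\ge q/(2\Gamma)$, and Lemma~\ref{lem:many} completes the proof.
\end{proof}

The upper bounds in Theorem~\ref{thm:hier} come from the standard refutations
of substituted pebbling formulas~\cite{BN11}. We include them for completeness.

\ThmHier*

\begin{proof}
Let $d:=k+1$, and take $\Peb_{G_N}[\oplus_d]$. Its clauses have width at most
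$3d$, and its size is $n=\Theta(N^2\log N)$. Hence $N=\Theta(\sqrt{n/\log n})$,
and (2) follows from Theorem~\ref{thm:lower}.

For (1), let $E_v$ be the $d$-DNF whose terms are the assignments of even
parity to the block of $v$. We maintain the line $\bigvee_{v\in W}E_v$, where
initially $W=\{\mathrm{root}\}$. This first line is derived by
Lemma~\ref{lem:complete}. Let $v$ be the first vertex of $W$ in a fixed
topological order. For each term $T\in E_v$, the clauses belonging to $v$ imply
\[
\neg T\vee\bigvee_{v\to u}E_u .
\]
Derive this line by Lemma~\ref{lem:complete}, cut it against the maintained
line, and erase what is no longer needed. After all $T\in E_v$ have been
treated, $v$ has been replaced in $W$ by its out-neighbours. Each vertex is
treated at most once, in constant length and space. When $W$ is empty, the
maintained line is $\bot$.

For (3), we derive the $2^{d-1}$ clauses that say that the block of $v$ has odd
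parity. To do so, we recursively derive the corresponding clauses for the
out-neighbours of $v$, one after the other. We then apply
Lemma~\ref{lem:complete} and erase the intermediate clauses. Each level of the
recursion stores $O(1)$ clauses, and the depth is $O(N\log N)$. The clauses for
the root contradict those that come from $\neg z_{\mathrm{root}}$. The space is
$O(N\log N)=O(\sqrt{n\log n})$.
\end{proof}

\section{Further discussion}

\subsection{Growing term width}

Theorem~\ref{thm:lower} does not require $k$ to be constant. For $d=k+1$ we
have $\Gamma=2^{O(k^2)}$, and the formula has size $n=2^{O(k)}N^2\log N$. By
Lemma~\ref{lem:complete}, the refutation in the proof of
Theorem~\ref{thm:hier}(1) has space $O(k)$. So for $k=o(\sqrt{\log n})$, these
formulas need space $O(k)$ in $\Res(k+1)$ and space $n^{1/2-o(1)}$ in
$\Res(k)$.

\subsection{The source of the square root}

Step~1 in Section~\ref{sec:rounds} may assign $km$ blocks in each round, and we
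need $\Omega(m)$ rounds. The values are never released, because
Lemma~\ref{lem:few} uses the fact that $\sigma_j$ extends $\sigma_i$ for $i<j$.
The argument therefore needs a formula with $\Omega(m^2)$ variables. A larger
exponent would require either releasing old values or charging many formulas in
a single round.

\section{Conclusion and future directions}

For fixed $k$, minimally unsatisfiable sets of $m$ $k$-DNFs have $O(m^k)$
variables, as Nordstr\"om and Razborov conjectured. The exponent of the space
separation between $\Res(k)$ and $\Res(k+1)$ is nevertheless at least $1/2$ for
every fixed $k$, up to a logarithmic factor in the bound.

The main remaining question is whether the separation can be raised to
$\Omega(n/\log n)$ for $k\ge2$. One could ask more generally whether the
$\Res(k)$ space of $\Peb_G[\oplus_{k+1}]$ is at least a constant multiple of
the black-white pebbling price of $G$ for every graph $G$. It would also be
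interesting to know whether the factor $k^{k-1}$ in Theorem~\ref{thm:mu} can be
reduced to $2^{O(k)}$.

\appendix

\section{Proofs of Lemmas~\ref{lem:complete}, \ref{lem:hall}
and~\ref{lem:pairs}}\label{app:aux}

\LemComplete*

\begin{proof}
For an assignment $\alpha$ to the $r$ variables, let $C_\alpha$ be the clause
of all literals that $\alpha$ makes false. We derive $C_\alpha\vee D$ as
follows. If $\alpha$ falsifies one of the given clauses, weaken that clause.
Otherwise $\alpha$ satisfies a term $T\in D$. Derive $\neg T\vee T$ from the
axioms $\neg\ell\vee\ell$ for $\ell\in T$ by introducing conjunctions, and then
weaken. Either case takes $O(k)$ steps and constant space.

Now remove the literals of the clauses $C_\alpha$ by cuts along a complete
binary tree of depth $r$. Traversing this tree depth first stores at most one
line for each level.
\end{proof}

\LemHall*

\begin{proof}
Choose a maximal set $Y'\subseteq Y$ whose neighbours can be matched to
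distinct vertices of $Y'$. The empty set has this property, so such a set
exists. Delete $Y'$ and its neighbours from the graph.

Suppose that more than $|\mathcal S|$ vertices of $Y$ remain. In the remaining
graph, choose a minimal set $Y''\subseteq Y\setminus Y'$ that has fewer
neighbours than elements. It is nonempty. If some set $A$ of its neighbours had
fewer than $|A|$ neighbours in $Y''$, removing those vertices from $Y''$ would
give a smaller set with fewer neighbours than elements. So Hall's theorem
matches the remaining neighbours of $Y''$ to distinct vertices of $Y''$. Then
$Y'\cup Y''$ contradicts the maximality of $Y'$.
\end{proof}

\LemPairs*

\begin{proof}
We use induction on $a$. If $a=0$, then every $P_j$ is empty, so $r\le1$.

Let $a\ge1$. Every $P_j$ with $j>1$ contains an element of $Q_1$. Fix
$e\in Q_1$, and consider the indices $j>1$ with $e\in P_j$. For these indices
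$e\notin Q_j$, so the pairs $(P_j\setminus\{e\},Q_j)$ satisfy the hypotheses
with $a-1$ in place of $a$. There are therefore at most $(b+1)^{a-1}$ of them.
Hence $r\le1+b(b+1)^{a-1}\le(b+1)^a$.
\end{proof}

\end{document}
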